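\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\wt}{\mathrm{w}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\eps}{\varepsilon}

\title{Smoothness of Navier-Stokes spectral submanifolds\\ beyond the spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spectral submanifolds of the Navier-Stokes equations are computed as power series, yet the slow ones are known to have two or more derivatives only under a spectral gap condition. We show that this condition need only be imposed on resonant eigenvalues. In the absence of resonances, every finite spectral subset at a steady state, whether stable, unstable, neutral or mixed, carries a $C^k$ spectral submanifold for each finite $k$. For hyperbolic subsets, formal solvability of the invariance equation is necessary and sufficient for this conclusion. We then show that the conclusion cannot be improved to $k=\infty$. In a periodic annular pipe, there are stable, nonresonant steady flows whose slowest eigenspace carries no $C^\infty$ spectral submanifold. For these flows uniqueness fails in every class $C^k$, and the series of the parameterization method diverges.
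\end{abstract}

\section{Introduction}

A reduced order model built on an invariant manifold is exact along that manifold, but the manifold itself is usually accessed only through its Taylor expansion at a steady state. The value of such a computation rests on two questions: whether the computed coefficients belong to an invariant manifold of the full equations, and whether they determine it. Both are questions about smoothness.

For ODEs, the answers are well understood. If a set of stable eigenvalues is not in resonance with the rest of the spectrum, its spectral subspace has a unique smoothest invariant continuation, which is analytic when the equation is \cite{dlL97,CFdlL03}; see also \cite{ElB01}. These are the \emph{spectral submanifolds} of Haller and Ponsioen \cite{HP16}. Subspaces that mix stable and unstable modes were treated in \cite{HKLA23} by Sternberg linearization. Resonant stable subspaces were recently treated by Kogelbauer and de la Llave \cite{KdlL26}, who name the passage to infinite dimensions as an open direction. These arguments run the linearized dynamics backwards in time. Accordingly, the Banach space theory of \cite{CFdlL03} reaches slow subspaces only for PDEs whose spectrum is bounded in real part, such as the beam model of \cite{KH18}.

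For the Navier-Stokes equations, the basic result is due to Buza \cite{Buz24}, who built on the theory of Chen, Hale and Tan \cite{CHT97}. For each vertical line that misses the spectrum, he obtained a $C^1$ spectral submanifold for the eigenvalues to its right, together with a foliation that describes how it attracts. The manifold is unique and $C^\infty$ if those eigenvalues are all unstable. If some are stable, it is known to be $C^k$ only under the gap condition
\begin{equation}\label{eq:gap}
\mu_2<k\mu_1,
\end{equation}
where $\mu_2<\mu_1<0$ are the real parts of the spectrum adjacent to the line \cite{dlLW95}. This is a severe requirement: for the Stokes operator, $\mu_2/\mu_1$ tends to one as more modes are retained. Buza and Haller have since carried the theory to delay equations and damped continua \cite{BH25,BH26}, and have reached further spectral subsets by intersecting slow manifolds with stable ones, but the smoothness of their slow manifolds is still governed by \eqref{eq:gap} (see \cite[Theorem~2.6]{BH26}). Smooth foliations about stable equilibria are available \cite{Buz24b}, as are smooth extensions of inertial manifolds in the presence of a sequence of large gaps \cite{KZ21}; neither gives a smooth slow manifold tangent to a prescribed subspace.

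One would like the ODE theorem to hold verbatim: nonresonance should give a unique $C^\infty$ spectral submanifold, to which the computed series converges. The purpose of this paper is to determine how much of that statement is true.

On the positive side, we prove that \eqref{eq:gap} need only be checked against those eigenvalues that take part in a resonance (Theorem~\ref{thm:summary}). Without resonances, there is a $C^k$ spectral submanifold for every finite $k$. This holds at an arbitrary steady state and for an arbitrary finite spectral subset, which need not be rightmost, stable, hyperbolic or semisimple. For hyperbolic subsets we obtain a necessary and sufficient condition. For a single stable eigenvalue or complex pair, the criterion is exact at each order: a $C^k$ spectral submanifold exists if and only if the invariance equation can be solved to order $k$.

On the negative side, we prove that the rest of the ODE theorem fails (Theorem~\ref{thm:example}). For generic members of an explicit family of stable flows in a periodic annular pipe, there are no resonances, and yet the slow manifold cannot be chosen $C^\infty$, is unique in no class $C^k$, and has a divergent expansion. The cause is a small divisor problem between the multiples of the slowest decay rate and the infinitely many faster ones. It has no counterpart in a discretized model.

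The construction follows the classical scheme of Sternberg \cite{Ste58} and Takens \cite{Tak71}, in which an approximate solution is corrected first along the stable directions and then along the unstable ones. The first correction ordinarily inverts the semigroup. We replace it by a boundary value problem in a space weighted by the decay rates, in which only finitely many modes are integrated backwards. Weighted degrees of this kind go back to Samovol \cite{Sam79} and are also used in \cite{KdlL26}, while the use of deeper parts of the spectrum for higher derivatives is reminiscent of \cite{KZ21}. The counterexample combines the familiar Baire argument for small divisors with the fact that the axial velocity of an axially invariant flow is a passive scalar.

Section~\ref{sect:prelim} fixes the setting and defines resonances. Approximate solutions are produced in Section~\ref{sect:param} and corrected in Section~\ref{sect:construction}, which ends with a summary of the existence results. Section~\ref{sect:example} contains the counterexample and depends on the preceding two sections only through that summary. Remaining questions are collected in Section~\ref{sect:discussion}, and a Bessel function computation is deferred to Appendix~\ref{appendix}.

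\section{Preliminaries}\label{sect:prelim}

Let $\Omega$ be a bounded Lipschitz domain in $\mathbb R^d$, $d=2,3$, or a periodic channel or pipe. We impose no-slip conditions on the walls and, in the periodic case, the zero flux condition $\int_\Omega u=0$, as in \cite{Buz24}. Let $V$ be the space of solenoidal $W^{1,2}$ fields satisfying these conditions and $H$ its closure in $L^2$. Denote by $\A_0$ the Stokes operator scaled by $1/Re$, and by $B(u,v)$ the Leray projection of $(u\cdot\nabla)v$. Perturbations of a steady state $U\in V$ obey
\begin{equation}\label{eq:main}
\frac{du}{dt}=\A u+F(u),\qquad \A u=\A_0u-B(U,u)-B(u,U),\qquad F(u)=-B(u,u).
\end{equation}

Let $V_s$ be the Hilbert scale with norms $\|(-\A_0)^{s/2}u\|_H$, so that $V=V_1$, and put $Y=V_{-1/2}$ and $Z=V_{3/2}$. Since $V\subset L^6$ and $V_{1/2}\subset L^3$, the map $B:V\times V\to Y$ is bounded. The following facts are therefore standard \cite[Chapters 1 and 3]{Hen81}. The operator $\A$ has domain $Z$ in $Y$, has compact resolvent, and generates an analytic semigroup with
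\begin{equation}\label{eq:semigroup}
\|e^{t\A}\|_{\mathcal L(Y,V)}\le Ct^{-3/4}e^{\omega t},\qquad t>0,
\end{equation}
for some $\omega>0$. The mild solutions of \eqref{eq:main} form a local semiflow $\varphi_t$ on $V$. If the line $\re\zeta=-M$ misses $\sigma(\A)$ and $\Pi$ is the finite rank spectral projection for the eigenvalues to its right, there is $\eta>0$ with
\begin{equation}\label{eq:dichotomy}
\|e^{t\A}(I-\Pi)\|_{\mathcal L(Y,V)}\le Ct^{-3/4}e^{-(M+2\eta)t},\qquad
\|e^{-t\A}\Pi\|_{\mathcal L(Y,V)}\le Ce^{(M-2\eta)t},\qquad t>0.
\end{equation}
The same statements hold for $\A$ acting on finitely many copies of $Y$, plus a constant matrix. Finally, if $G$ is continuous in $Y$, a mild solution of $\dot u=\A u+G(t)$ that is $C^1$ in $V$ takes values in $Z$ and satisfies the equation in $Y$.

We shall also use the center manifold theorem in the following form.

\begin{theorem}[{\cite[Chapter 2]{HI11}}]\label{thm:center}
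Let $\T$ generate an analytic semigroup on a Hilbert space $Y'$, with domain $Z'$ and compact resolvent. Let $G:Z'\to Y'$ be $C^q$ near $0$, $2\le q<\infty$, with $G(0)=0$ and $DG(0)=0$. Then $\dot u=\T u+G(u)$ has a locally invariant manifold which is a $C^q$ graph in $Z'$ over the spectral subspace of the imaginary eigenvalues of $\T$, and is tangent to that subspace at $0$.
\end{theorem}

\subsection{Spectral submanifolds}

Throughout, $\Sigma\subset\sigma(\A)$ is finite, nonempty and invariant under complex conjugation. We write $P$ for its spectral projection, $E=PV$, $\Lambda=\A|_E$, and $\iota:E\to V$ for the inclusion. We call $\Sigma$ \emph{hyperbolic} if it misses the imaginary axis.

\begin{definition}[Spectral submanifolds]
A $C^k$ spectral submanifold for $\Sigma$ is a $C^k$ submanifold $W$ of a neighborhood $O\subset V$ of $0$, tangent to $E$ at $0$, such that trajectories starting on $W$ stay on $W$ for as long as they stay in $O$. Manifolds that agree near $0$ are identified.
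\end{definition}

This is the definition of \cite{Buz24}, without the requirement that $\Sigma$ be rightmost. The \emph{invariance equation} asks for maps $K:E\to Z$ and $R:E\to E$, defined near $0$, with
\begin{gather}
DK(\theta)R(\theta)=\A K(\theta)+F(K(\theta)),\label{eq:inv}\\
K(0)=0,\quad DK(0)=\iota,\quad R(0)=0,\quad DR(0)=\Lambda.\label{eq:normal}
\end{gather}
By a $C^k$ solution we mean one for which $R$ is $C^k$ and $K$ is $C^k$ as a map into $V$. Such a $K$ maps trajectories of $R$ to trajectories of $\varphi_t$. The image of a small ball, intersected with a sufficiently small ball of $V$, is thus a $C^k$ spectral submanifold. Conversely, writing a $C^k$ spectral submanifold as a graph gives a $C^k$ solution with $PK=\mathrm{id}$ and $R=\Lambda+PF(K)$.

We say that \eqref{eq:inv} is \emph{solvable to order $N$} if there are polynomials $K,R$ that satisfy \eqref{eq:normal}, and satisfy \eqref{eq:inv} up to $O(|\theta|^{N+1})$.

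\subsection{Resonances}

Split $E=E_s\oplus E_c\oplus E_u$ into its stable, center and unstable parts, and write $\theta=(x,c,y)$ and $z=(x,y)$. Let $\lambda=(\lambda_1,\dots,\lambda_n)$ list the eigenvalues of $\Lambda$ off the imaginary axis, with multiplicity and with the stable ones first. Let $S:E\to E$ act as multiplication by the real part of the eigenvalue on each generalized eigenspace. It commutes with $\Lambda$. We use real coordinates in which $S$ is diagonal, so that $S$ multiplies $x_i$ by $-\ell_i$, where $\ell_i=-\re\lambda_i>0$. Put $\ell=\max_i\ell_i$, with $\ell=0$ if $E_s=0$.

A multi-index $\mathsf a=(\alpha,\nu)\in\mathbb N_0^n$, or the monomial $x^\alpha y^\nu$, has \emph{weight}
\[
\wt(\mathsf a)=\wt(\alpha)=\sum_i\alpha_i\ell_i .
\]

\begin{definition}\label{def:resonance}
Let $\mu\in\sigma(\A)\setminus\Sigma$. If $\Sigma$ is hyperbolic, $\mathsf a$ is \emph{resonant} with $\mu$ when $|\mathsf a|\ge2$ and $\langle\mathsf a,\lambda\rangle=\mu$. Otherwise, $\mathsf a$ is resonant with $\mu$ when $\re\langle\mathsf a,\lambda\rangle=\re\mu$, with no restriction on $|\mathsf a|$. We set
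\[
\mathfrak m=\inf\{\,\wt(\mathsf a)\mid \mathsf a\text{ is resonant with some }\mu\in\sigma(\A)\setminus\Sigma\,\},
\]
and call $\Sigma$ \emph{nonresonant} if there is no such $\mathsf a$, in which case $\mathfrak m=\infty$.
\end{definition}

The first condition is that of \cite{CFdlL03}, and the second is of the type used in \cite{Tak71}. Resonances within $\Sigma$ are always permitted.

\section{Parameterization}\label{sect:param}

We first solve \eqref{eq:inv} up to terms of high weight or of high degree in $y$. Given $M>\ell$ and an integer $L\ge2$, call $x^\alpha y^\nu$ \emph{negligible} if $\wt(\alpha)\ge M$ or $|\nu|\ge L$. All but finitely many monomials are negligible, and none of degree less than two is.

\begin{definition}\label{def:approx}
An \emph{approximate solution of type $(M,L,q)$} is a pair $(K^0,R)$ of polynomials in $z$, whose coefficients are $C^{q+1}$ functions of $c$ near $0$ with values in $Z$ and $E$ respectively, such that \eqref{eq:normal} holds, $R(e^{tS}\theta)=e^{tS}R(\theta)$ for all $t$, and the defect
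\[
g=\A K^0+F(K^0)-DK^0R
\]
contains only negligible monomials.
\end{definition}

Commutation with $e^{tS}$ has three consequences:
\begin{enumerate}[label=(R\arabic*)]
\item the $y$-component of $R$ vanishes on $\{y=0\}$;
\item every monomial in the $x_i$-component has weight at least $\ell_i$;
\item on $\{y=0\}$, the monomials of the $x_i$-component have weight exactly $\ell_i$, and the $c$-component depends only on $c$.
\end{enumerate}

\begin{lemma}\label{lem:approx}
If $\ell<M\le\mathfrak m$, approximate solutions of type $(M,L,q)$ exist for all $L\ge2$ and all $q$.
\end{lemma}

\begin{proof}
Let $\mathcal P_j$ be the span of the non-negligible monomials of degree $j$ in $z$. Differentiation along the vector field $\Lambda z$ preserves weight and degree in $y$, so
\[
\T_jh=\A h-D_zh\,\Lambda z
\]
acts on $\mathcal P_j\otimes Y$. Putting the second term in triangular form shows that the spectrum of $\T_j$ consists of the numbers $\mu-\langle\mathsf a,\lambda\rangle$, with $\mu\in\sigma(\A)$ and $\mathsf a$ non-negligible of degree $j$.

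Let $\mathcal R_j\subset\mathcal P_j\otimes E$ be spanned by the monomial vector fields that commute with $e^{tS}$. Let $\mathcal N_j$ be spanned by the other monomial vector fields together with $\mathcal P_j\otimes\ker P$. These spaces are complementary and $\T_j$-invariant. Non-negligible multi-indices have weight less than $\mathfrak m$, so they are not resonant. Hence $\T_j|_{\mathcal N_j}$ is invertible for $j\ge2$ if $\Sigma$ is hyperbolic, and has no imaginary spectrum for $j\ge1$ if it is not.

We construct the parts $K_j$, $R_j$ of degree $j$ in $z$ by induction. If $\Sigma$ is hyperbolic, take $K_0=R_0=0$. Otherwise $\Sigma$ contains all imaginary eigenvalues, because $\mathsf a=0$ is not resonant. Theorem~\ref{thm:center} then gives a solution $K_0(c)$, $R_0(c)\in E_c$ of \eqref{eq:inv} on $\{z=0\}$, of any prescribed finite smoothness. For $j\ge1$ we seek
\[
K_j=\delta_{j1}z+\mathsf k_j(c),\qquad R_j=\delta_{j1}\Lambda z+\mathsf r_j(c),\qquad \mathsf k_j(c)\in\mathcal N_j,\quad \mathsf r_j(c)\in\mathcal R_j,
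\]
with $\mathsf k_1(0)=\mathsf r_1(0)=0$. These terms do not affect the defect in degrees below $j$. Its non-negligible part of degree $j$ vanishes precisely when
\begin{equation}\label{eq:orderj}
D_c\mathsf k_j\,R_0+\mathsf r_j=\T_j\mathsf k_j+G_j(c,\mathsf k_j,\mathsf r_j),
\end{equation}
where $G_1=DF(K_0)(z+\mathsf k_1)-D_z\mathsf k_1\,\mathsf r_1$ and, for $j\ge2$, $G_j$ is the non-negligible part of
\[
\eta_j(c)+DF(K_0)\mathsf k_j-(D_cK_0-\iota)\mathsf r_j^c-D_z\mathsf k_1\,\mathsf r_j^z-D_z\mathsf k_j\,\mathsf r_1 .
\]
Here superscripts denote components, and $\eta_j$ is determined by the previous steps.

At $c=0$, the function $G_1$ is quadratic in $(\mathsf k_1,\mathsf r_1)$, while $G_j$ does not depend on $(\mathsf k_j,\mathsf r_j)$ for $j\ge2$. So \eqref{eq:orderj} has a solution $(\mathsf k_j^*,\mathsf r_j^*)$ at $c=0$, equal to zero for $j=1$, at which the derivative of $G_j$ in $(\mathsf k_j,\mathsf r_j)$ vanishes. This completes the step if $\Sigma$ is hyperbolic.

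Otherwise, the implicit function theorem solves the $\mathcal R_j$-component of \eqref{eq:orderj} for $\mathsf r_j$ as a function of $(c,\mathsf k_j)$. The $\mathcal N_j$-component then states that the graph of $\mathsf k_j$ is invariant for a system
\[
\dot c=R_0(c),\qquad \dot{\mathsf k}=\T_j\mathsf k+\widetilde G_j(c,\mathsf k).
\]
This system has the equilibrium $(0,\mathsf k_j^*)$, where its linearization is triangular with diagonal blocks $\Lambda|_{E_c}$ and $\T_j|_{\mathcal N_j}$. The center subspace is a graph over $E_c$, and so is the center manifold given by Theorem~\ref{thm:center}. This defines $\mathsf k_j$.

There are finitely many steps, each of which costs finitely many derivatives in $c$. It therefore suffices to take $K_0$ smooth enough at the outset.
\end{proof}

\section{Construction of invariant manifolds}\label{sect:construction}

In this section we correct an approximate solution to an exact one, leaving $R$ unchanged. No nonresonance assumption is needed for this.

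Fix $k\ge1$. If $E_u\ne0$, choose a Euclidean norm on $E$ and $\kappa>0$ such that $\langle\Lambda y,y\rangle\ge2\kappa|y|^2$ on $E_u$. Put $\Gamma=\|\Lambda\|+1$, and choose $L\ge k+2$ with
\begin{equation}\label{eq:L}
(L-k)\kappa>k\Gamma+\omega .
\end{equation}
If $E_u=0$, take $L=k+2$. In both cases put $q=k+L$.

\begin{proposition}\label{prop:realize}
Let $M>k\ell$ and let $(K^0,R)$ be an approximate solution of type $(M,L,q)$. Then \eqref{eq:inv} has a $C^k$ solution $(K,R)$ with $K-K^0=o(|\theta|^k)$.
\end{proposition}

The proof occupies the next three subsections. Smallness will come from the rescaling
\begin{equation}\label{eq:rescale}
F\mapsto\eps F,\qquad (K^0,R,g)\mapsto\eps^{-1}(K^0,R,g)(\eps\,\cdot),
\end{equation}
which preserves Definition~\ref{def:approx}. After rescaling, $K^0$ is bounded in $C^q$ on bounded sets, and $R-\Lambda$ and $g$ are $O(\eps)$ there.

\subsection{Weighted spaces}

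Assume $E_s\neq0$ and put $\rho(x)=\max_i|x_i|^{1/\ell_i}$. The dilations $\delta_s=e^{sS}$ satisfy $\rho\circ\delta_s=e^{-s}\rho$. For a Banach space $X$, let $\Sp^M_m(X)$ be the Banach space of $C^m$ maps $h:(E_s\setminus\{0\})\times E_c\to X$ with
\[
\|h\|_{M,m}=\max_{|\alpha|+|\alpha'|\le m}\ \sup_{x\ne0,\,c}\ \rho(x)^{\wt(\alpha)-M}\|\partial_x^\alpha\partial_c^{\alpha'}h(x,c)\|_X<\infty .
\]
Then $\|h\circ\delta_s\|_{M,m}=e^{-Ms}\|h\|_{M,m}$. The Leibniz rule and the bound $|x_i|\le\rho^{\ell_i}$ give the following.
\begin{enumerate}[label=(S\arabic*)]
\item Bounded bilinear maps send $\Sp^M_m\times\Sp^{M'}_m$ to $\Sp^{M+M'}_m$. The derivatives $\partial_{x_i}$ and $\partial_{c_i}$ send $\Sp^M_m$ to $\Sp^{M-\ell_i}_{m-1}$ and $\Sp^M_{m-1}$ respectively.
\item If $\chi\in C^m(E_s\times E_c)$ has compact support, then $\chi x^\alpha\in\Sp^M_m$ for $M\le\wt(\alpha)$, and multiplication by $\chi$ is bounded from $\Sp^{M'}_m$ to $\Sp^M_m$ for $M\le M'$.
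\item If $M>k\ell$, the derivatives of order at most $k$ of $h\in\Sp^M_k$ are $O(\rho^{M-k\ell})$ as $x\to0$. Thus $h$ extends by zero to a $C^k$ map on $E_s\times E_c$, and these derivatives vanish on $\{x=0\}$.
\end{enumerate}

Let $R_*$ be the restriction of the rescaled $R$ to $\{y=0\}$, with $R_*-\Lambda$ multiplied by a smooth cutoff in $c$ that equals one near $0$. By (R3), the equation for $c$ is closed, and the equations for $x$ can be solved as successive linear systems in order of increasing $\ell_i$. So $R_*$ has a complete flow $\Phi_t$. It commutes with $\delta_s$ and preserves $\{x\ne0\}$.

Let $\mathcal H_j$ be the space of homogeneous polynomials of degree $j$ in $y$, and define $\T^u_jh=\A h-D_yh\,\Lambda y$ on $\mathcal H_j\otimes Y$. Lowering $M$ preserves the hypotheses of Proposition~\ref{prop:realize} as long as $M>k\ell$. We may therefore assume that the line $\re\zeta=-M$ misses the spectrum of $\T_j^u$ for all $j<L$.

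\begin{lemma}\label{lem:green}
For small $\eps$, $j<L$ and $1\le m\le q$, there is a linear operator $\mathcal I_j:\Sp^M_m(\mathcal H_j\otimes Y)\to\Sp^M_m(\mathcal H_j\otimes V)$, bounded uniformly in $\eps$, such that $h=\mathcal I_jG$ takes values in $\mathcal H_j\otimes Z$ and solves
\[
D_{(x,c)}h\,R_*=\T^u_jh+G .
\]
\end{lemma}

\begin{proof}
Take $\Pi$ and $\eta$ as in \eqref{eq:dichotomy} for $\T^u_j$. We claim that, for small $\eps$,
\begin{equation}\label{eq:composition}
\|h\circ\Phi_t\|_{M,m}\le Ce^{-Mt+\eta|t|}\|h\|_{M,m},\qquad t\in\mathbb R,
\end{equation}
with $C$ independent of $\eps$. Write $\Phi_t=\delta_t\circ\Psi_t$. Then $\Psi_t$ is a flow commuting with the dilations, and we must show that composition with it has norm at most $Ce^{\eta|t|}$. By homogeneity, it suffices to estimate $h\circ\Psi_t$ at points with $\rho=1$. The chain rule then bounds this norm by $C_1\mathsf n(\Psi_t)^{C_1}$, where $C_1$ depends only on $M$, $q$ and $S$, and
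\[
\mathsf n(\Psi)=\sup_{\rho(x)=1,\ c}\Big(\rho\circ\Psi+\frac1{\rho\circ\Psi}+\sum_{i=1}^q\|D^i\Psi\|\Big).
\]
For $\eps=0$ we have $\Psi_t=e^{t(\Lambda-S)}$. Since $\Lambda-S$ has imaginary spectrum, $\mathsf n(\Psi_t)$ then grows at most polynomially in $|t|$. Choose $T>0$ with $C_1(2\mathsf n(e^{\pm T(\Lambda-S)}))^{C_1}\le e^{\eta T}$. For small $\eps$, continuous dependence gives $\mathsf n(\Psi_t)\le2\mathsf n(e^{t(\Lambda-S)})$ for $|t|\le T$. This is uniform in $c$ because of the cutoff. Submultiplicativity of operator norms now yields \eqref{eq:composition}.

Define
\[
\mathcal I_jG=\int_0^\infty e^{t\T^u_j}(I-\Pi)\,G\circ\Phi_{-t}\,dt-\int_0^\infty e^{-t\T^u_j}\Pi\,G\circ\Phi_t\,dt .
\]
By \eqref{eq:dichotomy} and \eqref{eq:composition}, the integrands have norm at most $C(1+t^{-3/4})e^{-\eta t}\|G\|_{M,m}$. We may thus differentiate under the integral sign, and $\mathcal I_j$ is bounded. Along each trajectory of $\Phi_t$, the function $h=\mathcal I_jG$ is a mild solution of $\dot h=\T^u_jh+G$. It is $C^1$ in $V$, so the equation holds pointwise.
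\end{proof}

\subsection{Correction along the stable directions}

\begin{lemma}\label{lem:stable}
Under the assumptions of Proposition~\ref{prop:realize}, there is a map $K^1$ near $0$, with values in $Z$ and of class $C^k$ into $V$, such that $K^1-K^0=o(|\theta|^k)$ and
\[
g^1:=\A K^1+F(K^1)-DK^1R=\sum_{|\nu|\ge L}g^1_\nu(x,c)y^\nu ,
\]
where the sum is finite and each $g^1_\nu$ is $C^k$ into $Y$.
\end{lemma}

\begin{proof}
If $E_s=0$, take $K^1=K^0$. Otherwise, rescale by \eqref{eq:rescale} and seek $K^1=K^0+h$, where $h=\sum_{j<L}h_j$ and $h_j(x,c)\in\mathcal H_j\otimes V$. Then
\begin{equation}\label{eq:g1}
g^1=g+\A h+\eps DF(K^0)h+\eps F(h)-Dh\,R .
\end{equation}
Write $K^0_*=K^0|_{y=0}$, and let $R^y_1$ be the part of the $y$-component of $R$ that is linear in $y$. By (R1), the part of \eqref{eq:g1} of degree $j<L$ in $y$ vanishes near the origin precisely when
\begin{equation}\label{eq:hj}
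D_{(x,c)}h_j\,R_*=\T^u_jh_j+\mathcal J_j(h_j)+G_j
\end{equation}
holds there, where
\[
\mathcal J_0(h_0)=\eps DF(K^0_*)h_0+\eps F(h_0),\qquad
\mathcal J_j(h_j)=\eps DF(K^0_*+h_0)h_j-D_yh_j\,(R^y_1-\Lambda y)\quad(j\ge1),
\]
and $G_j$ depends only on $h_0,\dots,h_{j-1}$. It is a sum of terms of three kinds: the part of $g$ of degree $j$ in $y$; bilinear terms with at least one factor $h_i$; and first derivatives of some $h_i$ multiplied by coefficients of $R$.

Fix a smooth, compactly supported cutoff $\chi(x,c)$ that equals one near $0$. We solve
\begin{equation}\label{eq:fixed}
h_j=\mathcal I_j\big(\chi\mathcal J_j(h_j)+\chi G_j\big),\qquad h_j\in\Sp^M_{q-j},
\end{equation}
by induction on $j$. First note that $\chi G_j\in\Sp^M_{q-j}$. For terms of the first kind this follows from (S2), since their monomials have weight at least $M$. For the second kind it follows from (S1) and (S2). For the third, $\partial_{x_i}$ lowers the weight by $\ell_i$, and the accompanying coefficient of $R$ restores it by (R2).

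For $j=0$, we have $\chi G_0=O(\eps)$, and $\chi\mathcal J_0$ has Lipschitz constant $O(\eps)$ on the unit ball of $\Sp^M_q$. So \eqref{eq:fixed} is a contraction on that ball when $\eps$ is small. For $j\ge1$, the operator $\chi\mathcal J_j$ is linear with norm $O(\eps)$, and \eqref{eq:fixed} is solved by a Neumann series. By Lemma~\ref{lem:green}, \eqref{eq:hj} holds near the origin for $x\neq0$.

Since $q-j\ge k+1$, (S3) shows that $h$ extends by zero to a $C^k$ map whose derivatives up to order $k$ vanish on $\{x=0\}$. Equation \eqref{eq:hj} persists there, because all its terms vanish. Hence $g^1$ is the part of \eqref{eq:g1} of degree at least $L$ in $y$. The term $\A h$ does not contribute to this part. The remaining terms are of the three kinds above, so their coefficients are either $C^q$ or locally in $\Sp^M_k$. They are $C^k$ by (S3). Undoing the rescaling finishes the proof.
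\end{proof}

\subsection{Correction along the unstable directions}

\begin{proof}[Proof of Proposition~\ref{prop:realize}]
If $E_u=0$, then $g^1=0$ and we take $K=K^1$. Otherwise, apply \eqref{eq:rescale} to $(K^1,R,g^1)$. Let $\chi$ now be a smooth, compactly supported cutoff on $E$ that equals one near $0$, and let $\Phi_t$ be the flow of $\Lambda+\chi\,(R-\Lambda)$. By (R1), the $y$-component of $\chi\,(R-\Lambda)$ is $O(\eps|y|)$. For small $\eps$, Gronwall's inequality therefore gives
\[
|y(\Phi_{-t}\theta)|\le e^{-\kappa t}|y|,\qquad \|D^i\Phi_{-t}\|\le Ce^{i\Gamma t},\qquad t\ge0,\quad1\le i\le k .
\]
Let $\mathcal Y(X)$ be the Banach space of $C^k$ maps $h:E\to X$ such that $\|D^ih(\theta)\|\le C|y|^{L-k}$ for all $i\le k$, normed by the least such $C$. By the chain rule, composition with $\Phi_{-t}$ has norm at most $Ce^{(k\Gamma-(L-k)\kappa)t}$ on this space. By \eqref{eq:semigroup} and \eqref{eq:L}, the operator
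\[
\mathcal IG=\int_0^\infty e^{t\A}\,G\circ\Phi_{-t}\,dt
\]
is bounded from $\mathcal Y(Y)$ to $\mathcal Y(V)$, uniformly in $\eps$. Lemma~\ref{lem:stable} and $L-k\ge2$ show that $\chi g^1=O(\eps)$ in $\mathcal Y(Y)$. Hence
\[
h\mapsto\mathcal I\big(\chi\,[\,g^1+\eps DF(K^1)h+\eps F(h)\,]\big)
\]
is a contraction on the unit ball of $\mathcal Y(V)$ for small $\eps$. As in Lemma~\ref{lem:green}, its fixed point takes values in $Z$ and satisfies
\[
Dh\,R=\A h+g^1+\eps DF(K^1)h+\eps F(h)
\]
near $0$. Thus $K=K^1+h$ solves the rescaled invariance equation. The derivatives of $h$ up to order $k$ vanish at $0$, and it remains only to undo the rescaling.
\end{proof}

\subsection{Summary of results}

\begin{theorem}[Summary]\label{thm:summary}
Let $U$ be a steady state of the Navier-Stokes equations, and let $\Sigma\subset\sigma(\A)$ be finite, nonempty and invariant under conjugation.
\begin{enumerate}[label=\upshape(\roman*)]
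\item For every integer $k\ge1$ with $k\ell<\mathfrak m$, there is a $C^k$ spectral submanifold for $\Sigma$, on which the reduced dynamics are polynomial in the hyperbolic variables. In particular, if $\Sigma$ is nonresonant, there is one for every finite $k$.
\item Let $\Sigma$ be hyperbolic. There is a $C^k$ spectral submanifold for every finite $k$ if and only if \eqref{eq:inv} is solvable to every order. Moreover, for each $k$ there is $N$ such that every solution to order $N$ agrees to order $k$ with a $C^k$ solution.
\item Let all elements of $\Sigma$ have the same negative real part, and let $k\ge1$. There is a $C^k$ spectral submanifold if and only if \eqref{eq:inv} is solvable to order $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), choose $M\in(k\ell,\mathfrak m)$ and combine Lemma~\ref{lem:approx} with Proposition~\ref{prop:realize}.

Next, let $\Sigma$ be hyperbolic and let $(K,R)$ solve \eqref{eq:inv} to order $N$. By the Poincar\'e-Dulac theorem, a polynomial change of $\theta$ tangent to the identity, followed by truncation at degree $N$, makes $R$ commute with the semisimple part of $\Lambda$, and hence with $e^{tS}$. The result is an approximate solution of type $(M,L,q)$, provided all monomials of degree greater than $N$ are negligible. In (ii), this holds for any given $M>k\ell$ once $N\ge k$ is large. In (iii), it holds with $N=k$ and $M=(k+1)\ell$. Proposition~\ref{prop:realize}, followed by the inverse change of variables, proves sufficiency and the last claim of (ii).

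Conversely, let $(K,R)$ be a $C^k$ solution. Since $R(0)=0$, the product $DK\,R$ is a polynomial up to $o(|\theta|^k)$. For $\zeta\notin\sigma(\A)$ we have $K=(\zeta-\A)^{-1}(\zeta K-DK\,R+F(K))$, so the Taylor expansion of $K$ to order $k$ holds in $Z$. The Taylor polynomials of $K$ and $R$ therefore solve \eqref{eq:inv} to order $k$.
\end{proof}

\begin{remark}[Slow manifolds]
Take $\Sigma=\{\lambda\in\sigma(\A)\mid\re\lambda>\beta\}$, as in \cite{Buz24}. If $\Sigma$ contains no stable eigenvalue, it is nonresonant. Otherwise $\ell=|\mu_1|$, and $\wt(\mathsf a)\ge|\re\mu|$ whenever $\mathsf a$ is resonant with $\mu$. Thus (i) gives a $C^k$ manifold as soon as
\[
\re\mu<k\mu_1\quad\text{for every \emph{resonant} }\mu\in\sigma(\A)\setminus\Sigma ,
\]
whereas \eqref{eq:gap} demands this inequality of every $\mu\in\sigma(\A)\setminus\Sigma$. The case $k=1$ is always admissible, which recovers the manifolds of \cite{Buz24}. The foliation constructed there does not depend on a choice of spectral submanifold, and so applies to ours as well.
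\end{remark}

\begin{remark}[Computed expansions]
If $\Sigma$ is hyperbolic and nonresonant, the operators $\T_j$, $j\ge2$, are invertible on all homogeneous polynomials of degree $j$ with values in $\ker P$. The Taylor coefficients of a spectral submanifold, written as a graph, are then uniquely determined. By (ii), every truncation of this formal series is the Taylor polynomial of an invariant manifold of the full equations.
\end{remark}

\section{Example: annular pipe flow}\label{sect:example}

We now show that Theorem~\ref{thm:summary}(i) and (ii) do not extend to $k=\infty$. Take $Re=1$ and, in cylindrical coordinates $(r,\phi,x_3)$,
\[
\Omega=\{(x_1,x_2)\mid a<r<1\}\times\mathbb R/\tau\mathbb Z,\qquad
U=\Theta e_3,\qquad \Theta=\vartheta_0(r)\cos2\phi,\qquad \vartheta_0(r)=\xi\Big(\frac{r-a}{1-a}\Big).
\]
Here $\xi$ belongs to the Fr\'echet space $\mathcal X$ of smooth functions on $[0,1]$ that vanish at both ends. The field $U$ is a steady state for the smooth forcing $f=-\Delta U$.

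With $\Delta_m=\partial_r^2+r^{-1}\partial_r-m^2r^{-2}$ and $m\ge1$, consider the eigenvalue problems
\begin{align*}
(\mathrm D_m)&\qquad(\Delta_m+\kappa^2)\psi=0, &&\psi=0\ \text{ at } r=a,1,\\
(\mathrm C_m)&\qquad\Delta_m(\Delta_m+\kappa^2)\psi=0, &&\psi=\psi'=0\ \text{ at } r=a,1,
\end{align*}
for the eigenvalue $\kappa^2$. Let $\gamma=\gamma(a)$ be the first eigenvalue of $(\mathrm D_1)$, and let $v>0$ be its normalized eigenfunction. Our parameter space is
\[
\mathcal Q=\big\{\,p=(a,\tau,\xi)\in(0,1)\times(0,\infty)\times\mathcal X\ \big|\ (2\pi/\tau)^2>\gamma(a)+\|\nabla\Theta\|_{L^\infty}\big\}.
\]
It is an open subset of a Fr\'echet space, and hence a Baire space. We shall see that $-\gamma$ is the rightmost eigenvalue of $\A$ for all $p\in\mathcal Q$, and that it is semisimple. Thus $U$ is linearly stable, and $\Sigma=\{-\gamma\}$ is its slowest spectral subset.

\begin{theorem}\label{thm:example}
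Let $(b_n)$ be any sequence of positive numbers. For all $p$ in a residual subset of $\mathcal Q$, the set $\Sigma=\{-\gamma\}$ has the following properties.
\begin{enumerate}[label=\upshape(\roman*)]
\item It is nonresonant, and so it has a $C^k$ spectral submanifold for every finite $k$.
\item No single spectral submanifold is $C^k$ near $0$ for every $k$. In particular, none is $C^\infty$.
\item For no finite $k$ is the $C^k$ spectral submanifold unique.
\item The formal solution of \eqref{eq:inv} with $R=\Lambda$ diverges. Its coefficients $K_n$ along the eigenvector $K_1$ defined below satisfy $\sup_n\|K_n\|_V/b_n=\infty$.
\end{enumerate}
\end{theorem}

Since residual sets are dense, the forcing may be taken arbitrarily small in $C^\infty$.

\subsection{The spectrum}

The operator $\A$ preserves the splitting $V=V^0\oplus V^\perp$ into fields independent of $x_3$ and fields with zero mean in $x_3$. Testing an eigenfunction in $V^\perp$ against itself shows that its eigenvalue satisfies
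\begin{equation}\label{eq:perp}
\re\mu\le-(2\pi/\tau)^2+\|\nabla\Theta\|_{L^\infty}.
\end{equation}
On $\mathcal Q$, the right hand side is less than $-\gamma$.

On $V^0$, write $u=u'+we_3$ with $u'$ horizontal. Then $\A$ acts on $u'$ as the planar Stokes operator. Its third component is $\Delta w-u'\cdot\nabla\Theta$, up to the constant that enforces zero flux. So $\A$ is triangular, and its eigenvalues $-\kappa^2$ are found by separating the angular wavenumber $m$ in the two diagonal blocks.
\begin{itemize}
\item For $u'$ with $m=0$, the azimuthal velocity solves $(\mathrm D_1)$.
\item For $u'$ with $m\ge1$, the stream function solves $(\mathrm C_m)$.
\item For $w$ with $m\ge1$, the radial profile solves $(\mathrm D_m)$.
\item For $w$ with $m=0$, write $w=r^{-1}(r\psi)'$ with $\psi(a)=0$. Zero flux gives $\psi(1)=0$, and differentiating the equation for $w$ shows that $\psi$ solves $(\mathrm C_1)$.
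\end{itemize}
The eigenvalues of $(\mathrm D_m)$ exceed $\gamma$ for $m\ge2$. So do those of $(\mathrm C_m)$ for all $m$. Indeed, $\kappa^2=\|\Delta_m\psi\|^2/\langle-\Delta_m\psi,\psi\rangle$ is at least the first eigenvalue of $(\mathrm D_m)$, and equality would make $\psi$ a Dirichlet eigenfunction with zero Cauchy data.

Thus $-\gamma$ is the rightmost eigenvalue and has algebraic multiplicity three. It has the three eigenvectors $v\cos\phi\,e_3$, $v\sin\phi\,e_3$ and
\[
K_1=v\,e_\phi+w_1e_3,\qquad(\Delta+\gamma)w_1=(v/r)\,\partial_\phi\Theta ,
\]
where $w_1$ has angular wavenumber two. Hence $\Lambda=-\gamma I$. Let $\mathcal G\subset\mathcal Q$ be the set of nonresonant parameters, that is, those with $-n\gamma\notin\sigma(\A)$ for all $n\ge2$.

\begin{lemma}\label{lem:resolvent}
\begin{enumerate}[label=\upshape(\roman*)]
\item Suppose a compact set or a vertical line in $\mathbb C$ misses the spectrum at $p_*\in\mathcal Q$. Then $(\zeta-\A)^{-1}:V^*\to V$ is uniformly bounded for $p$ near $p_*$ and $\zeta$ within a fixed small distance of that set.
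\item The set $\mathcal G$ is residual in $\mathcal Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Map a fixed pipe onto $\Omega$ by the diffeomorphism $T$ that preserves $\phi$ and is affine in $r$ and in $x_3$. The Piola transform $u\mapsto(DT\,u/\det DT)\circ T^{-1}$ preserves incompressibility, the boundary and flux conditions, and the splitting $V^0\oplus V^\perp$. It turns $\zeta-\A:V\to V^*$ into a family of bounded sesquilinear forms on a fixed space, which is norm continuous in $(p,\zeta)$ and analytic in $\tau$. Each form is coercive up to a compact term, so it is invertible off the spectrum. This proves (i) for bounded $\zeta$.

Now let $\re\zeta$ be bounded and $G=(\zeta-\A)u$. Testing with $u$ gives
\[
\zeta\|u\|_H^2+\|u\|_V^2=\langle G,u\rangle+O(\|u\|_H\|u\|_V).
\]
The real part yields $\|u\|_V\le C(\|u\|_H+\|G\|_{V^*})$. The imaginary part then yields $|\im\zeta|\,\|u\|_H^2\le C(\|u\|_H^2+\|G\|_{V^*}^2)$. Hence $\|u\|_V\le C\|G\|_{V^*}$ for large $|\im\zeta|$, which completes (i).

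For each $n\ge2$, the condition $-n\gamma\notin\sigma(\A)$ is open by (i). To see that it is dense, first perturb $a$ so that it holds on $V^0$. This is possible by Lemma~\ref{lem:bessel} in Appendix~\ref{appendix}. On $V^\perp$, it holds for small $\tau$ by \eqref{eq:perp}. By the analytic Fredholm theorem, it then holds for all $\tau$ outside a discrete subset of $(0,\infty)$.
\end{proof}

\subsection{Small divisors}

For $p\in\mathcal G$, the invariance equation with $R=\Lambda$ has a unique formal solution $K$. Its restriction $K(sK_1)=\sum_{n\geq1}s^nK_n$ is determined by
\begin{equation}\label{eq:recursion}
(\A+n\gamma)K_n=-F_n,\qquad F_n=-\sum_{i=1}^{n-1}B(K_i,K_{n-i}).
\end{equation}
The field $(ve_\phi\cdot\nabla)ve_\phi$ is a gradient, and axial fields do not advect functions independent of $x_3$. So \eqref{eq:recursion} is solved by $K_n=w_ne_3$ for $n\ge2$, where, for all $n\ge1$,
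\begin{equation}\label{eq:chain}
w_n=\re\big((2\mathrm i)^n\vartheta_n(r)e^{2\mathrm i\phi}\big),\qquad \vartheta_n=\mathcal D_n\mathcal V\vartheta_{n-1}.
\end{equation}
Here $\mathcal D_n=(\Delta_2+n\gamma)^{-1}$ with Dirichlet conditions, and $\mathcal V$ is multiplication by $v/r$. Both operators are self-adjoint and injective on $L^2(r\,dr)$.

\begin{lemma}\label{lem:poles}
For a dense set of $p_*\in\mathcal Q$, there is $n\ge2$ such that $\|K_n\|_V\to\infty$ as $p\to p_*$ within $\mathcal G$.
\end{lemma}

\begin{proof}
Let $\gamma_j(a)$ be the $j$th eigenvalue of $(\mathrm D_2)$. By the Sturm-Liouville asymptotics,
\[
\frac{\gamma_j(a)}{\gamma(a)}\sim\frac{\pi^2j^2}{(1-a)^2\gamma(a)}\qquad\text{as }j\to\infty .
\]
The function $(1-a)^2\gamma(a)$ is analytic. It is not constant, since $\gamma(a)=\gamma(0+)+O(a^2)$ by \eqref{eq:D1}. Any interval therefore contains two points at which $\gamma_j/\gamma$ differs by more than one when $j$ is large, and this ratio takes an integer value between them. So the set of $a_*$ for which $n\gamma(a_*)$ is an eigenvalue of $(\mathrm D_2)$ for some $n\ge2$ is dense.

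Fix such an $a_*$, and take the least such $n$. Let $n\gamma(a_*)=\gamma_j(a_*)$, and let $\psi$ be the normalized $j$th eigenfunction. The functions $\vartheta_1,\dots,\vartheta_{n-1}$ are defined and continuous in $p$ for $a$ near $a_*$. At $a_*$,
\[
\langle\mathcal V\vartheta_{n-1},\psi\rangle=\langle\vartheta_0,\ \mathcal V\mathcal D_1\mathcal V\cdots\mathcal D_{n-1}\mathcal V\psi\rangle .
\]
The second argument on the right is nonzero by injectivity. So this pairing is nonzero for a dense set of $\xi$. Let $p_*=(a_*,\tau,\xi)\in\mathcal Q$ with such a $\xi$, and let $p\to p_*$ within $\mathcal G$. With $\psi$ continued in $a$, \eqref{eq:chain} gives
\[
|\langle\vartheta_n,\psi\rangle|=\frac{|\langle\mathcal V\vartheta_{n-1},\psi\rangle|}{|n\gamma(a)-\gamma_j(a)|}\to\infty .\qedhere
\]
\end{proof}

\subsection{Absence of a smooth slow manifold}

Large Taylor coefficients do not by themselves rule out a $C^\infty$ manifold, and such a manifold is not known a priori to lie in $V^0$. The next lemma deals with both points. It bounds the coefficients of any trajectory that has a complete expansion, uniformly across resonances.

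For $s\in\{1,\frac12,\frac13,\dots\}$, let $\mathcal G_s$ be the set of $p\in\mathcal G$ for which \eqref{eq:main} has a solution $u$ on $[0,\infty)$ such that $\|u(t)\|_V\le e^{-\gamma t}$ and
\begin{equation}\label{eq:expansion}
h_N(t):=u(t)-\sum_{n=1}^Ns^ne^{-n\gamma t}K_n=O(e^{-(N+1)\gamma t})\quad\text{in }V,\ \text{for every }N.
\end{equation}
No uniformity is assumed of the constants in \eqref{eq:expansion}.

\begin{lemma}\label{lem:apriori}
For all $s$, $N$ and $p_*\in\mathcal Q$, there is a neighborhood $O$ of $p_*$ such that $\|K_N\|_V$ is bounded on $O\cap\mathcal G_s$.
\end{lemma}

\begin{proof}
Choose $\delta\in(0,1)$ such that no line $\re\zeta=-(N+\delta)\gamma(a_*)$, $N\ge0$, meets the spectrum at $p_*$. Put $M_N=(N+\delta)\gamma(a)$. In this proof, \emph{bounded} means bounded uniformly over $p\in\mathcal G_s$ near $p_*$. We show by induction that $K_1,\dots,K_N$ are bounded in $V$ and that $e^{M_Nt}h_N$ is bounded in $L^2(0,\infty;V)$. For $N=0$ this follows from $h_0=u$.

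Assume the claim for $N-1$. Then $F_1,\dots,F_N$ are bounded in $V^*$, since they involve only $K_1,\dots,K_{N-1}$. Put
\[
G_N=F(u)-\sum_{n=1}^Ns^ne^{-n\gamma t}F_n .
\]
Comparing $F(u)$ with $F(u-h_{N-1})$ gives
\[
\|G_N(t)\|_{V^*}\le C\big(e^{-(N+1)\gamma t}+e^{-\gamma t}\|h_{N-1}(t)\|_V\big)
\]
with $C$ bounded. As $M_N=M_{N-1}+\gamma$, it follows that $e^{M_Nt}G_N$ is bounded in $L^2(0,\infty;V^*)$.

By \eqref{eq:expansion}, the Laplace transform $\hat u$ extends meromorphically to $\re\zeta>-(N+1)\gamma$. Its only possible poles are the points $-n\gamma$, $1\le n\le N$, with residues $s^nK_n$. In this half-plane,
\[
(\zeta-\A)\hat u(\zeta)=u(0)+\sum_{n=1}^N\frac{s^nF_n}{\zeta+n\gamma}+\hat G_N(\zeta).
\]
Fix a small circle about $-N\gamma(a_*)$ that misses the spectrum at $p_*$. For $p$ near $p_*$, it encloses $-N\gamma$ and no other multiple of $\gamma$, and it stays a fixed distance to the right of $\re\zeta=-M_N$. The right hand side is bounded in $V^*$ on this circle; for $\hat G_N$, use the Cauchy-Schwarz inequality. By Lemma~\ref{lem:resolvent}(i), $\hat u$ is bounded in $V$ on the circle. Hence its residue $s^NK_N$ is bounded, and so is $h_N(0)$.

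Finally, \eqref{eq:recursion} gives $\dot h_N=\A h_N+G_N$. On the line $\re\zeta=-M_N$ we therefore have
\[
\hat h_N=\zeta^{-1}\big(h_N(0)+(\zeta-\A)^{-1}\A h_N(0)\big)+(\zeta-\A)^{-1}\hat G_N .
\]
Both terms are bounded in $L^2$ along the line, by Lemma~\ref{lem:resolvent}(i) and Plancherel's theorem. Since $e^{M_Nt}h_N\in L^2(0,\infty;V)$ by \eqref{eq:expansion}, a second application of Plancherel's theorem completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
By Lemmas~\ref{lem:poles} and \ref{lem:apriori}, each point of a dense subset of $\mathcal Q$ has a neighborhood that misses $\mathcal G_s$. Hence every $\mathcal G_s$ is nowhere dense. By Lemma~\ref{lem:poles}, so is each set $\{p\in\mathcal G\mid\|K_n\|_V\le ib_n\text{ for all }n\}$, $i\in\mathbb N$. Removing these countably many sets from $\mathcal G$ leaves a residual set, by Lemma~\ref{lem:resolvent}(ii). On it, (i) holds by Theorem~\ref{thm:summary}. So does (iv), since we may assume $b_n\ge n!$.

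Suppose that (ii) fails at a point of this set. Write the manifold as a graph, and let $\Phi_t$ be its reduced flow. The reduced vector field is $-\gamma\theta+O(|\theta|^2)$. On a sufficiently small ball where it is $C^{k+1}$, we have $\Phi_t=O(e^{-\gamma t})$ and $\partial_t(e^{\gamma t}\Phi_t)=O(e^{-\gamma t})$ in $C^k$. The limit $\lim_{t\to\infty}e^{\gamma t}\Phi_t$ is therefore a local diffeomorphism that linearizes $\Phi_t$ and is $C^k$ near $0$ for every $k$.

We thus obtain a solution $K$ of \eqref{eq:inv} with $R=\Lambda$ that is $C^k$ near $0$ for every $k$. As in the proof of Theorem~\ref{thm:summary}, its Taylor coefficients along $K_1$ satisfy \eqref{eq:recursion}. For small $s$, the trajectory $u(t)=K(se^{-\gamma t}K_1)$ then satisfies $\|u(t)\|_V\le e^{-\gamma t}$ and \eqref{eq:expansion}. Hence $p\in\mathcal G_s$, which is a contradiction.

If the $C^k$ spectral submanifold were unique for some $k$, it would agree near $0$ with the $C^{k'}$ manifolds given by (i) for all $k'\ge k$. This contradicts (ii), and proves (iii).
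\end{proof}

\section{Discussion}\label{sect:discussion}

We have shown that the finite smoothness of Navier-Stokes spectral submanifolds is limited by resonances rather than by the spectral gap. Nonresonance yields every finite degree of smoothness, on a neighborhood that may shrink as the degree grows, and in general it yields no more. Expansions computed by the parameterization method are thus justified to every fixed order, but should be read as asymptotic series. A convergent formal solution in any style of parameterization would define an analytic spectral submanifold, which Theorem~\ref{thm:example} rules out for the flows considered there.

Several questions remain open. Our counterexample lives in a periodic pipe and uses the third velocity component; we have no example in two dimensions or in a bounded domain of $\mathbb R^3$. It is generic in the sense of Baire, and says nothing about parameter sets of positive measure. For resonant subsets with several distinct real parts, the condition $k\ell<\mathfrak m$ is only sufficient, and finer bounds are known in finite dimensions \cite{Sam79,KdlL26}. Finally, we have not treated periodic orbits, nor improved the regularity of the foliation of \cite{Buz24}.

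\appendix
\section{Nonresonance of the axially invariant modes}\label{appendix}

\begin{lemma}\label{lem:bessel}
For all but countably many $a\in(0,1)$, none of the numbers $n\gamma(a)$, $n\ge2$, is an eigenvalue of any of the problems $(\mathrm D_m)$, $(\mathrm C_m)$, $m\ge1$.
\end{lemma}

\begin{proof}
We use the standard recurrences and small-argument asymptotics of the Bessel functions $J_m$, $Y_m$, and the identity $J_{m+1}Y_m-J_mY_{m+1}=2/(\pi\kappa)$ \cite{Wat44}. The function $J_0^2+J_1^2$ is strictly decreasing, as its derivative is $-2J_1^2/\kappa$.

The eigenvalues of $(\mathrm D_m)$ are the numbers $\kappa^2$ with
\begin{equation}\label{eq:detD}
J_m(\kappa)Y_m(\kappa a)=Y_m(\kappa)J_m(\kappa a).
\end{equation}
For $(\mathrm C_m)$, write $\psi=\mathcal Z_m(\kappa r)+c_1r^m+c_2r^{-m}$, with $\mathcal Z$ a fixed linear combination of $J$ and $Y$. The conditions $\psi'\pm m\psi/r=0$ at both ends can be met precisely when each of $r^{1+m}\mathcal Z_{m+1}(\kappa r)$ and $r^{1-m}\mathcal Z_{m-1}(\kappa r)$ takes equal values at $r=a$ and $r=1$. This gives
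\begin{multline}\label{eq:detC}
\big[J_{m+1}(\kappa)-a^{1+m}J_{m+1}(\kappa a)\big]\big[Y_{m-1}(\kappa)-a^{1-m}Y_{m-1}(\kappa a)\big]\\
=\big[J_{m-1}(\kappa)-a^{1-m}J_{m-1}(\kappa a)\big]\big[Y_{m+1}(\kappa)-a^{1+m}Y_{m+1}(\kappa a)\big].
\end{multline}
These equations are analytic in $(\kappa,a)$, and $\gamma$ is analytic in $a$. If the lemma fails, some function $\kappa(a)=\sqrt{n\gamma(a)}$ with $n\ge2$ therefore solves one of them for all $a\in(0,1)$.

For a branch of solutions with $\kappa(a)\to\kappa_0>0$ as $a\to0$, we compute
\[
Q=\lim_{a\to0}2a^{-2}\big(\kappa(a)/\kappa_0-1\big).
\]

\emph{The problems $(\mathrm D_m)$.} By \eqref{eq:detD}, $J_m(\kappa)=O(a^{2m})$, so $J_m(\kappa_0)=0$, and $Q=0$ if $m\ge2$. If $m=1$, then $J_1(\kappa)\sim-\frac\pi4\kappa_0^2a^2Y_1(\kappa_0)$. At $\kappa_0$ we have $J_1'=J_0$ and $Y_1=-2/(\pi\kappa_0J_0)$, so that
\begin{equation}\label{eq:D1}
Q=J_0(\kappa_0)^{-2}.
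\end{equation}
This applies to $\sqrt{\gamma(a)}$, which tends to the first positive zero $j_{1,1}$ of $J_1$. Consequently the branch $\sqrt{n\gamma(a)}$ has
\[
\kappa_0=\sqrt n\,j_{1,1},\qquad Q=Q_*:=J_0(j_{1,1})^{-2}\in(0,6.25),
\]
since $|J_0(j_{1,1})|=0.4027\ldots$. This excludes $m\ge2$. It also excludes $m=1$, because \eqref{eq:D1} is strictly larger than $Q_*$ at all later zeros of $J_1$.

\emph{The problems $(\mathrm C_m)$.} The right hand side of \eqref{eq:detC} tends to
\[
\Big[J_{m-1}(\kappa_0)-\frac{(\kappa_0/2)^{m-1}}{(m-1)!}\Big]\Big[Y_{m+1}(\kappa_0)+\frac{m!}{\pi}\Big(\frac2{\kappa_0}\Big)^{m+1}\Big].
\]
The second factor on its left hand side is asymptotic to $\frac2\pi|\log a|$ if $m=1$, and to $\frac{(m-2)!}{\pi}(2/\kappa_0)^{m-1}a^{2-2m}$ if $m\ge2$. Also $a^{1+m}J_{m+1}(\kappa a)=O(a^4)$. Hence $J_{m+1}(\kappa_0)=0$, and $Q=0$ if $m\ge3$. In the two remaining cases, we use that $J_{m+1}'=J_m$, $Y_{m+1}=-2/(\pi\kappa_0J_m)$ and $J_{m-1}=2mJ_m/\kappa_0$ at $\kappa_0$.

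For $m=1$, these identities give
\[
\kappa-\kappa_0\sim\frac{(1-J_0(\kappa_0))^2}{\kappa_0J_1(\kappa_0)^2\,|\log a|},
\]
so that $Q=\infty$. For $m=2$, they give
\[
Q=\Big(\frac1{J_2(\kappa_0)}-\frac8{\kappa_0^2}\Big)^2 .
\]
In this case $\kappa_0>6$, as it is a zero of $J_3$, and the recurrences give $J_0^2+J_1^2=(1+64\kappa_0^{-4})J_2^2$ at $\kappa_0$. Hence
\[
J_2(\kappa_0)^2<J_0(6)^2+J_1(6)^2=0.0992\ldots<0.1 ,
\]
and $Q>(\sqrt{10}-2/9)^2>8$. In every case $Q\neq Q_*$, which is a contradiction.
\end{proof}

\end{document}
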